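# Margins of discrete Bayesian networks: a short proof by random signs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Evans proved that the marginal model of a discrete Bayesian network with unrestricted hidden variables is algebraically equivalent to the nested Markov model. We give a short, self-contained proof. Every positive nested kernel can be written as a sum of products over families of disjoint intrinsic sets. Near the uniform kernel, the same sum is exactly the margin of an explicit network whose hidden variables are fair coin flips. The argument also yields the smoothness and dimension of the nested model, which the original proof imports.

## 1. Introduction

The observed margins of a Bayesian network with hidden variables form its *marginal model*. Tian and Pearl [3] gave a recursive procedure for finding equality constraints on these margins. The distributions that satisfy them form the *nested Markov model* [4]. Evans [1] proved that, for finite observed state spaces, there are no other equality constraints. The two models have the same tangent cone at the uniform distribution, agree near it, and have the same dimension and Zariski closure.

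**The known proof.** To my knowledge, Evans's proof is the only one, and recent papers [5, 6, 7] quote the theorem from [1]. It has five stages.

1. For "geared" graphs, the hidden variables are replaced by random functions that take other random functions as arguments.
2. Tangent directions are built by perturbing the laws of these functions along a rooted tree.
3. General graphs are handled by randomly mixing geared subgraphs.
4. The geometry of the nested model is imported from the parametrization theorem of Evans and Richardson [2].
5. The dimensions of two algebraic varieties are compared.

Rosset, Gisin and Wolfe [8] later showed that finite hidden variables always suffice. This makes the marginal model semialgebraic, but does not determine its dimension.

**What is new.** We replace all five stages with one polynomial map,
$$
Z(\theta)=\sum_{\substack{\text{families }\mathcal P\text{ of disjoint}\\ \text{intrinsic sets}}}\ \prod_{S\in\mathcal P}\theta_S .
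$$
Expanding a single product shows that $Z(\theta)$ is a margin for every small $\theta$. A short induction shows that every positive nested kernel equals some $Z(\theta)$. All graphs and state spaces are treated at once, and no result about either model is assumed. The whole proof is in Section 3.

Two by-products follow. Section 4 proves a conjecture of Becsi and Hoban [5] for strictly positive distributions. Section 5 shows that the statement about Zariski closures fails if the recursive definition of the nested model is applied literally to kernels with zeros.

**Borrowed ideas.** Working at the uniform kernel with products of mean-zero functions comes from [1], and indexing parameters by intrinsic sets from [2]. Formula (6) is the district formula of Tian and Pearl [3]. The map $Z$ has the form of a polymer partition function [9]. The cancellation of signs is the parity argument familiar from the Ising model. Parities of hidden bits are used for a different purpose in [10].

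## 2. Definitions and statement

### Graphs

An *mDAG* consists of:

- disjoint finite sets $V$ and $W$ of *random* and *fixed* vertices;
- an acyclic set of directed edges on $V\cup W$, none pointing into $W$;
- a family $\mathcal B$ of subsets of $V$, called *hyperedges*.

Write $u\leftrightarrow v$ if $u\ne v$ lie in a common hyperedge. "Connected" always refers to $\leftrightarrow$. The *districts* of $C\subseteq V$ are the connected components of the graph that $\leftrightarrow$ induces on $C$. Put
$$
\operatorname{pa}(C)=\bigcup_{v\in C}\operatorname{pa}(v),\qquad H(C)=C\setminus\operatorname{pa}(C),
$$
where $\operatorname{pa}(v)$ is the set of parents of $v$. The elements of $H(C)$ are the *sinks* of $C$.

A *move* replaces a set by one of its districts or deletes one of its sinks. A set is *reachable* if moves lead to it from $V$. It is *intrinsic* if it is reachable, nonempty and connected. The letter $S$ always denotes an intrinsic set.

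### Kernels

Each vertex $u$ has a finite state space $\mathcal X_u$, and $|\mathcal X_v|\ge2$ for $v\in V$. This is also implicit in [1], whose proof divides by $|\mathcal X_v|-1$.

Let $F$ be the space of real functions on $\mathcal X_{V\cup W}$. Let $F_C$ be the subspace of functions that depend only on $x_{C\cup\operatorname{pa}(C)}$. Let $E_u$ be the operator that averages uniformly over $x_u$. "Positive" means strictly positive everywhere.

We multiply every probability kernel for $x_C$ by $|\mathcal X_C|$. Marginalizing $x_v$ then means applying $E_v$, and the uniform kernel is the constant $1$. This rescaling affects none of the assertions below.

### The two models

The *marginal model* $\mathcal M$ consists of the functions
$$
f=\Big\langle\prod_{v\in V}k_v\Big\rangle,\qquad
k_v=k_v\big(x_v,x_{\operatorname{pa}(v)},(U_B)_{B\ni v}\big),\qquad E_vk_v=1, \tag{1}
$$
with all $k_v\ge0$. Here $(U_B)_{B\in\mathcal B}$ are independent hidden variables with arbitrary state spaces, and $\langle\cdot\rangle$ is expectation over them.

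The *nested model* is $\mathcal N=\mathcal N_V$, defined recursively as in [1, Definition 3.1]. Put $\mathcal N_\emptyset=\{1\}$. For $C\neq\emptyset$, the set $\mathcal N_C$ consists of the nonnegative $f\in F_C$ such that:

- if $C$ is disconnected, then $f=\prod_Df_D$ over the districts $D$ of $C$, with $f_D\in\mathcal N_D$;
- $E_hf\in\mathcal N_{C\setminus h}$ for every $h\in H(C)$.

Let $\mathcal N_+$ be the set of positive members of $\mathcal N$.

### The parameter space

For intrinsic $S$, put
$$
L_S=\{g\in F_S:\ E_hg=0\text{ for all }h\in H(S)\},\qquad \Theta=\prod_SL_S .
$$
Thus $L_S$ is the tensor product of the space of all functions of $x_{\operatorname{pa}(S)}$ with the spaces of mean-zero functions of $x_h$, for $h\in H(S)$. Hence
$$
d:=\dim\Theta=\sum_S|\mathcal X_{\operatorname{pa}(S)}|\prod_{h\in H(S)}(|\mathcal X_h|-1).
$$

For $A\subseteq V\cup W$, let $\Lambda_A$ be the space of functions of $x_A$ that are annihilated by every $E_a$, $a\in A$. Let $\mathcal A$ be the family of sets $A$ with $H(S)\subseteq A\subseteq S\cup\operatorname{pa}(S)$ for some $S$. Splitting the functions of each coordinate into constants and mean-zero functions gives
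$$
\sum_SL_S=\bigoplus_{A\in\mathcal A}\Lambda_A. \tag{2}
$$

**Theorem (Evans).** *For every mDAG:*

**(a)** *$\mathcal M\subseteq\mathcal N$, and the two models coincide in a neighbourhood of the uniform kernel.*

**(b)** *$\mathcal N_+$ is a smooth embedded manifold of dimension $d$. The tangent cones of $\mathcal M$ and $\mathcal N$ at the uniform kernel both equal $\bigoplus_{A\in\mathcal A}\Lambda_A$.*

**(c)** *$\mathcal M$ and $\mathcal N_+$ have the same Zariski closure. It is irreducible and has dimension $d$.*

The tangent cone statement is Theorem 5.3 in the arXiv version of [1], where local equality and algebraic equivalence are deduced from it.

For algebraic equivalence, [1] treats the nested model as the set of kernels given by a polynomial parametrization. Part (c) covers that reading, zeros included: a polynomial map that sends a nonempty open set into $\mathcal N_+$ takes all its values in the Zariski closure of $\mathcal N_+$. Section 5 shows that (c) would be false for the literal recursive model $\mathcal N$. No positivity is assumed for $\mathcal M$.

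## 3. The proof

Call a family of real functions $(q_C)_{C\subseteq V}$ *consistent* if $q_\emptyset=1$, $q_C\in F_C$, and
$$
q_C=\prod_{D\text{ district of }C}q_D,\qquad E_hq_C=q_{C\setminus h}\quad\text{for }h\in H(C). \tag{3}
$$
Induction on the size of a reachable set gives:

> $(*)$ If $q$ is consistent and $q_C\ge0$ for all reachable $C$, then $q_V\in\mathcal N$.

Given functions $k_v$ as in (1), and given $\theta\in\Theta$, define
$$
Q_C=\Big\langle\prod_{v\in C}k_v\Big\rangle,\qquad
Z_C(\theta)=\sum_{\mathcal P}\prod_{S\in\mathcal P}\theta_S. \tag{4}
$$
Here $\mathcal P$ runs over the families of pairwise disjoint intrinsic sets contained in $C$. The empty family contributes $1$. Write $Z=Z_V$.

For example, for the graph $1\to2\to3\to4$ with $2\leftrightarrow4$,
$$
Z=(1+\theta_1)(1+\theta_3)\big[(1+\theta_2)(1+\theta_4)+\theta_{24}\big].
$$

**Lemma 1.** *Both families in (4) are consistent.*

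*Proof.* Clearly $Q_C$ and $Z_C$ lie in $F_C$, and both equal $1$ when $C=\emptyset$. Different districts of $C$ involve disjoint sets of hidden variables, and each intrinsic subset of $C$ lies in a single district. This gives the two factorizations.

Let $h\in H(C)$. In $Q_C$, only $k_h$ involves $x_h$, and $E_hk_h=1$. In a term of $Z_C$, only a factor $\theta_S$ with $h\in S$ can involve $x_h$. There is at most one such factor, and it satisfies $E_h\theta_S=0$ because $h\in H(S)$. So $E_h$ kills the terms that cover $h$ and fixes the others. ∎

### Realizing $Z$ with random signs

**Lemma 2.** *For every $\theta\in\Theta$, the function $Z(\theta)$ has a representation (1) with finite hidden variables and real-valued $k_v$. For all sufficiently small $\theta$ the $k_v$ are positive, so $Z(\theta)\in\mathcal M$.*

*Proof.* We first show that $L_S$ is spanned by products
$$
\prod_{v\in S}\phi_v,\qquad \phi_v\in F_{\{v\}},\quad E_v\phi_v=0. \tag{5}
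$$
Put $T=\operatorname{pa}(S)$. The space $L_S$ is spanned by the functions $\mathbf 1[x_T=y_T]\prod_{h\in H(S)}\psi_h(x_h)$, where $y_T\in\mathcal X_T$ and each $\psi_h$ has mean zero. For $v\in S\cap T$, choose a mean-zero $\psi_v$ with $\psi_v(y_v)=1$, which is possible since $|\mathcal X_v|\geq 2$. The spanning function then has the form (5) with
$$
\phi_v=\psi_v(x_v)\,\mathbf 1[x_{\operatorname{pa}(v)}=y_{\operatorname{pa}(v)}].
$$

Fix a basis of each $L_S$ consisting of such products. List all these basis elements as $e_j=\prod_{v\in S_j}\phi_{jv}\in L_{S_j}$, for $j=1,\dots,d$. Write $\theta_S=\sum_{j:S_j=S}t_je_j$, and choose real numbers $t_{jv}$ with
$$
\prod_{v\in S_j}t_{jv}=t_j,\qquad |t_{jv}|=|t_j|^{1/|S_j|}.
$$

For each $j$ and each edge $u\leftrightarrow v$ inside $S_j$, take an independent uniform sign $\sigma_{j,\{u,v\}}\in\{\pm1\}$. Make it a component of $U_B$ for one hyperedge $B\supseteq\{u,v\}$. Define
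$$
\xi_{jv}=\prod_{u\in S_j:\ u\leftrightarrow v}\sigma_{j,\{u,v\}}\quad(v\in S_j),
\qquad
k_v=1+\sum_{j:\ v\in S_j}t_{jv}\,\xi_{jv}\,\phi_{jv}.
$$
Each $k_v$ has only the arguments allowed in (1), and $E_vk_v=1$. It tends uniformly to $1$ as $\theta\to0$.

For $R\subseteq S_j$, the product $\prod_{v\in R}\xi_{jv}$ is the product of the signs on the edges between $R$ and $S_j\setminus R$. Since $S_j$ is connected, its expectation is $1$ if $R=\emptyset$ or $R=S_j$, and $0$ otherwise.

Now expand $\prod_vk_v$. In a given term, let $R_j\subseteq S_j$ be the set of vertices that select summand $j$. These sets are pairwise disjoint. Signs with different $j$ are independent, so the term has expectation zero unless every $R_j$ is $\emptyset$ or $S_j$. Therefore
$$
\Big\langle\prod_{v\in V}k_v\Big\rangle
=\sum_{\substack{J\subseteq\{1,\dots,d\}\\ (S_j)_{j\in J}\text{ pairwise disjoint}}}\ \prod_{j\in J}t_je_j
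=Z(\theta). \qquad ∎
$$

### Recovering the parameters

Call a map on $F$ *regular* if it is rational, with denominators that vanish at no positive function.

**Lemma 3.**

**(i)** *For each move $C\to C'$ there is a regular map, preserving positivity, that sends $q_C$ to $q_{C'}$ for every consistent family with $q_C>0$.*

**(ii)** *For each $C\subseteq V$ and intrinsic $S\subseteq C$ there is a regular map that sends $Z_C(\theta)$ to $\theta_S$ whenever $Z_C(\theta)>0$.*

*Proof.* (i) For the deletion of a sink $h$, use $E_h$.

For a district $D$, list $C$ as $v_1,\dots,v_n$ with parents before children, and put $C_i=\{v_1,\dots,v_i\}$. By (3),
$$
q_{C_i\cap D}\;q_{C_i\setminus D}=q_{C_i}=E_{v_{i+1}}\cdots E_{v_n}q_C>0 .
$$
If $v_i\in D$, it follows that $q_{C_i}/q_{C_{i-1}}=q_{C_i\cap D}/q_{C_{i-1}\cap D}$. Telescoping gives the required map:
$$
q_D=\prod_{i:\ v_i\in D}\frac{E_{v_{i+1}}\cdots E_{v_n}q_C}{E_{v_i}\cdots E_{v_n}q_C}. \tag{6}
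$$

(ii) We claim that moves lead from $C$ to $S$. It suffices to find, when $C\neq S$, a move to a smaller set that still contains $S$. If $C$ is disconnected, take the district containing $S$.

If $C$ is connected, take a sequence of moves from $V$ to $S$, and consider its first move $R\to R'$ with $C\not\subseteq R'$. The connected set $C\subseteq R$ meets $R'\supseteq S$, so $R'$ is not a district of $R$. The move therefore deletes a sink $h$ of $R$ with $h\in C\setminus S$. This $h$ is also a sink of $C$, and deleting it from $C$ proves the claim.

By (i), $Z_S(\theta)$ is thus a regular function of $Z_C(\theta)$ for every intrinsic $S\subseteq C$. By (4), $Z_S(\theta)$ equals $\theta_S$ plus a polynomial in the $\theta_{S'}$ with $S'\subsetneq S$. Solve for $\theta_S$ by induction on $|S|$. ∎

### Expanding a nested kernel

**Lemma 4.** *If $C$ is reachable and $f\in\mathcal N_C$ is positive, then $f=Z_C(\theta)$ for some $\theta\in\Theta$.*

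*Proof.* Use induction on $|C|$. The case $C=\emptyset$ is trivial.

Suppose $C$ is disconnected. Then $f=\prod_Df_D$, and each $f_D\in\mathcal N_D$ is positive. By induction, $f_D=Z_D(\theta^D)$ for some $\theta^D$. Different districts use disjoint sets of coordinates of $\Theta$, so a single $\theta$ serves for all of them. Then $f=Z_C(\theta)$ by Lemma 1.

Suppose $C$ is connected, and hence intrinsic. For each $h\in H(C)$, induction gives $\theta^h$ with $E_hf=Z_{C\setminus h}(\theta^h)$. For distinct sinks $h$ and $h'$,
$$
Z_{C\setminus\{h,h'\}}(\theta^h)=E_hE_{h'}f=Z_{C\setminus\{h,h'\}}(\theta^{h'}).
$$
This function is positive, so Lemma 3(ii) gives $\theta^h_S=\theta^{h'}_S$ for all $S\subseteq C\setminus\{h,h'\}$.

We may therefore define $\theta_S=\theta_S^h$ whenever $S\subseteq C\setminus h$ for some sink $h$, and $\theta_S=0$ otherwise. In particular $\theta_C=0$. The remainder $r=f-Z_C(\theta)$ lies in $F_C$ and satisfies
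$$
E_hr=E_hf-Z_{C\setminus h}(\theta)=0\qquad\text{for all }h\in H(C).
$$
Thus $r\in L_C$. Resetting $\theta_C=r$ adds $r$ to $Z_C(\theta)$, and so gives $Z_C(\theta)=f$. ∎

### Proof of the theorem

Let $\Omega=\{\theta\in\Theta:Z(\theta)>0\}$, an open set containing $0$. Lemmas 1 and 3(i) with $(*)$ give $Z(\Omega)\subseteq\mathcal N_+$, and Lemma 4 gives the reverse inclusion. Lemma 3(ii) supplies a regular map $\Psi$, so that
$$
Z(\Omega)=\mathcal N_+,\qquad \Psi(Z(\theta))=\theta\quad\text{for }\theta\in\Omega. \tag{7}
$$

**(a)** Lemma 1 and $(*)$ give $\mathcal M\subseteq\mathcal N$. If $f\in\mathcal N$ is close to $1$, then $f$ is positive. Hence $f=Z(\Psi(f))$, with $\Psi(f)$ close to $\Psi(1)=0$. By Lemma 2, $f\in\mathcal M$.

**(b)** By (7), $Z|_\Omega$ has a smooth left inverse. It is therefore an immersion and a homeomorphism onto $\mathcal N_+$, which is thus an embedded manifold of dimension $d$. Since
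$$
Z(\theta)=1+\sum_S\theta_S+O(\|\theta\|^2),
$$
its tangent space at $1$ is the space (2). By (a), both $\mathcal M$ and $\mathcal N$ coincide with this manifold near $1$, so (2) is their tangent cone.

**(c)** Let $\pi$ be a polynomial on $F$.

- If $\pi$ vanishes on $\mathcal M$, then $\pi\circ Z$ vanishes near $0$ by Lemma 2, and hence identically.
- If $\pi\circ Z=0$, then $\pi$ vanishes on $\mathcal N_+$ by (7).
- If $\pi$ vanishes on $\mathcal N_+$, then it vanishes on $\mathcal M$. Indeed, replacing each $k_v$ by $(1-\varepsilon)k_v+\varepsilon$ shows that the positive members of $\mathcal M$ are dense in $\mathcal M$.

So $\mathcal M$ and $\mathcal N_+$ have the same vanishing ideal, namely the kernel of $\pi\mapsto\pi\circ Z$. The coordinate ring of their common Zariski closure thus embeds in the domain $\mathbb R[\Theta]$, so the closure is irreducible. Since $\Psi$ is rational, (7) shows that the fraction field of this ring is all of $\mathbb R(\Theta)$. The dimension is therefore $d$. ∎

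## 4. A by-product: signed responses

Let $\mathcal W$ be the set of nonnegative functions of the form (1) with finite hidden variables and real, possibly negative, $k_v$. Becsi and Hoban [5] call this the *quasi set*. They conjecture that it equals the nested model, and prove this for tree-structured correlation scenarios.

**Corollary.** *For every mDAG, a positive kernel lies in $\mathcal W$ if and only if it lies in $\mathcal N$.*

*Proof.* Lemmas 4 and 2 give $\mathcal N_+\subseteq\mathcal W$. Conversely, Lemma 1 does not use the nonnegativity of the $k_v$. If $Q_V>0$, then Lemma 3(i) gives $Q_C>0$ for all reachable $C$, and $(*)$ applies. ∎

## 5. Why part (c) is stated for $\mathcal N_+$

When a kernel has zeros, its district factors need not be unique. Different branches of the recursive definition can then use incompatible factors. The following example is not needed for the proof above.

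**Proposition.** *There is an mDAG on seven binary vertices for which $\mathcal N$ is not contained in the Zariski closure of $\mathcal M$.*

*Proof.* Take $V=\{a,b,c,m,s,y,z\}$ and $W=\emptyset$. Each letter also denotes the value of its variable in $\{\pm1\}$. The directed edges and the two-element hyperedges are
$$
a\to m\leftarrow b,\quad m\to c,\quad s\to y,\qquad
y\leftrightarrow a\leftrightarrow b\leftrightarrow c,\quad
a\leftrightarrow z\leftrightarrow s\leftrightarrow m .
$$
For small $\varepsilon>0$, let
$$
f=(1+abm)\,(1+\varepsilon ay+\varepsilon az+\varepsilon^2acy).
$$

*Step 1: $f\in\mathcal N$.* Consider the graph obtained by making $m$ and $s$ fixed and deleting all edges with an arrowhead at them. Every nonempty connected subset of $\{a,b,c,y,z\}$ is intrinsic in it. Apply Lemma 2 to this graph with
$$
\theta_{ay}=\varepsilon ay,\quad \theta_{az}=\varepsilon az,\quad \theta_c=\gamma c,\quad \theta_{abc}=-\gamma abcm,
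$$
and all other coordinates zero. Then adjoin $k_m=1+abm$ and $k_s=1$. Since $(1+abm)(1-abm)=0$, we obtain
$$
f_\gamma=(1+abm)\big(1+\varepsilon a(y+z)(1+\gamma c)\big)\in\mathcal M\subseteq\mathcal N
$$
for small $\varepsilon$ and $\gamma$. The set $V$ is connected, its sinks are $c,y,z$, and
$$
E_cf=E_cf_0,\qquad E_yf=E_yf_0,\qquad E_zf=E_zf_\varepsilon .
$$
Hence $f\in\mathcal N$.

*Step 2: an identity on $\mathcal M$.* Take a positive law in $\mathcal M$, with its consistent family $Q$. Let $P_z$ be the law of $(a,b,m,c,z)$, and let $P_y$ be the law of $(a,b,m,c,y)$ given $s=1$.

The districts of $V\setminus\{y,s\}$ are $\{m\}$ and $\{a,b,c,z\}$. Those of $V\setminus z$ are $\{m,s\}$ and $\{a,b,c,y\}$. So for $w\in\{y,z\}$, in ordinary probabilities,
$$
P_w=r_w(m\mid a,b)\,g_w(a,b,c,w\mid m),
$$
where $r_w$ is a probability kernel and $g_w=Q_{\{a,b,c,w\}}/16$, evaluated at $s=1$.

By (3), the law $g=g_w(\,\cdot\mid m=1)$ has three properties:

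- its $(a,b,w)$-margin is that of $P_w$;
- $c$ is independent of $(a,w)$, and $w$ is independent of $(b,c)$;
- the mean $\mu$ of $c$ is determined by $Q_{\{c\}}$, so it is the same for both choices of $w$.

It follows that $\operatorname{Cov}_g((a+b)c,w)=\mu\operatorname{Cov}_{P_w}(a,w)$. Since $a+b=0$ unless $a=b$, the left side equals
$$
N_w=\sum_{t=\pm1}2t\,P_w(a=b=t)\;\mathbb E_{P_w}\!\big[c\,(w-\mathbb E_{P_w}w)\ \big|\ a=b=t,\ m=1\big].
$$
Eliminating $\mu$ gives
$$
N_y\operatorname{Cov}_{P_z}(a,z)=N_z\operatorname{Cov}_{P_y}(a,y).
$$
This is a rational identity whose denominators are probabilities of the conditioning events. Clearing them gives a polynomial that vanishes on the positive members of $\mathcal M$, and hence on $\mathcal M$.

*Step 3: $f$ violates the identity.* Under $f$, all the conditioning events have positive probability. Both covariances equal $\varepsilon$, while $N_y=\varepsilon^2$ and $N_z=0$. So the polynomial does not vanish at $f$. ∎
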